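\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fr}[1]{\{#1\}}

\title{Abelian canonical covers of smooth surfaces in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the abelian canonical covers $\pi:X\to W$ whose group is neither $\Z_2$ nor $\Z_2^2$. Here $W$ is any smooth projective surface, and neither the degree of $\pi$ nor the singularities of the normal surface $X$ are restricted. Doroth\'ee and Gallego treated degree at most $8$ when $W$ is $\PP^2$ or a Hirzebruch surface.

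Counting $\Z_2$ and $\Z_2^2$, exactly ten groups occur. The covers of degree greater than $8$ form exactly four families, of degrees $9,16,16,16$. If $W$ is not of minimal degree, then either $W$ is an elliptic scroll, or the group is $\Z_2^3$ and the cover belongs, up to inner projections, to one of six explicit types, all with $p_g\le 9$. We also prove that $K_X^2\le 8\chi(\OO_X)$ whenever the group is $\Z_2^k$ with $k\ge2$.
\end{abstract}
\maketitle

\section*{Introduction}

This article determines the ways in which the canonical morphism of a surface can be an abelian cover of a smooth surface. Let $W$ be a smooth complex projective surface and $H$ a very ample divisor on it. An abelian cover $\pi:X\to W$, with $X$ normal and irreducible, is \emph{canonical} if $\omega_X\simeq\pi^*\OO_W(H)$ and $h^0(\omega_X)=h^0(H)$. This includes all the abelian canonical covers of surfaces in the sense of \cite{DG}. We write $G$ for the group and $n\ge2$ for the degree.

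\smallskip\noindent{\bf Earlier work.}
Gallego and Purnaprajna \cite{GP} classified the covers of degree $4$ of smooth surfaces of minimal degree. Doroth\'ee and Gallego \cite{DG} completed the classification for $n\le8$ when $W$ is $\PP^2$ or a Hirzebruch surface. They also announce a classification over elliptic ruled surfaces. For $n>8$ the geometric genus of a smooth $X$ is bounded, by Xiao \cite{X}. In that range the only classification we know of is that of Du and Gao \cite{DuG}, for $W=\PP^2$. They find degrees $9$ and $16$, in which examples go back to Tan \cite{Ta} and Persson \cite{Pe}. Nguyen Bin constructed a cover of degree $16$ of the quadric \cite{Bi1}, and unbounded $\Z_2^3$-covers whose image is not of minimal degree \cite{Bi2}.

\smallskip\noindent{\bf Results on abelian canonical covers of smooth surfaces.}
We remove both the bound on $n$ and the hypothesis on $W$ from \cite{DG}.

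\begin{main}
Let $\pi:X\to W$ be an abelian canonical cover of a smooth surface.
\begin{enumerate}
\item $G$ is one of the following ten groups, and each of them occurs:
\[\Z_2,\ \ \Z_3,\ \ \Z_4,\ \ \Z_2^2,\ \ \Z_6,\ \ \Z_2^3,\ \ \Z_2\times\Z_4,\ \ \Z_3^2,\ \ \Z_2^4,\ \ \Z_4\times\Z_2^2 .\]
\item If $n>8$, then $W$ is a plane or a quadric, and $\pi$ belongs to one of the four families of Theorem~\ref{thm.high}.
\item If $n\le8$ and $G\neq\Z_2,\Z_2^2$, then one of the following holds:
\begin{enumerate}
\item $W$ is a plane or a rational normal scroll, the case classified in \cite{GP,DG};
\item $W$ is an elliptic scroll and $\pi$ is of one of the four types of Theorem~\ref{thm.elliptic};
\item $G=\Z_2^3$ and $\pi$ is, up to inner projections, of one of the types I--VI of Theorem~\ref{thm.sporadic}.
\end{enumerate}
\end{enumerate}
\end{main}

In (2), (3b) and (3c) we give the building data and show that every type exists. We do not determine which sets of centres are admissible for the inner projections in (3c). Nor do we list the covers with group $\Z_2$ or $\Z_2^2$. Those with group $\Z_2$ exist over every surface with $p_g=0$ \cite{Be}.

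\smallskip\noindent{\bf Invariants and geography.}
Every row of Table~\ref{table} is realized by a smooth $X$. We have not found the last seven rows in the literature. Two sharp bounds follow from the classification. If $n>8$, then $p_g(X)\le4$. If $n\ge5$ and $W$ is not a scroll, then $p_g(X)\le 9$.

\begin{table}[ht]
\caption{Covers of degree greater than $8$, and the types I--VI.}\label{table}
\begin{tabular}{|c|c|l|c|c|c|c|}\hline
$n$&$G$&$W$&$H^2$&$K_X^2$&$p_g$&$q$\\ \hline
9&$\Z_3^2$&plane&1&9&3&0\\
16&$\Z_2^4$&plane&1&16&3&0\\
16&$\Z_2^4$&quadric&2&32&4&1\\
16&$\Z_4\times\Z_2^2$&quadric&2&32&4&1\\ \hline
8&$\Z_2^3$&I: del Pezzo surface&6&48&7&0\\
8&$\Z_2^3$&II: del Pezzo surface&4&32&5&0\\
8&$\Z_2^3$&III: del Pezzo surface&4&32&5&2\\
8&$\Z_2^3$&IV: conic bundle&8&64&8&1\\
8&$\Z_2^3$&V: conic bundle&10&80&9&0\\
8&$\Z_2^3$&VI: plane blown up at six points&10&80&9&0\\ \hline
\end{tabular}
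\end{table}

\smallskip\noindent{\bf The general results behind the classification.}
Two theorems of Section~\ref{sec.general} control $W$. If $G$ has exponent at least $3$, a minimal model program and the Albanese map show that the exponent is $3$, $4$ or $6$ and that $W$ is a plane or a scroll (Theorem~\ref{thm.exp}). If $G=\Z_2^k$ with $k\ge2$, then $K_X^2\le8\chi(\OO_X)$, however singular $X$ is (Theorem~\ref{thm.slope}). Section~\ref{sec.scrolls} treats the plane and the scrolls, and Section~\ref{sec.sporadic} the remaining surfaces.

\section{Background on abelian covers and on surfaces}

We write $\sim$ and $\equiv$ for linear and numerical equivalence, and $\fr{x}\in[0,1)$ for the fractional part. We put $K=K_W$ and $d=H^2$, let $g$ be the sectional genus, and set
\[\theta=\tfrac12H(H-K)=d+1-g .\]
A \emph{scroll} is a $\PP^1$-bundle whose fibres $f$ satisfy $Hf=1$. By definition $p_g(X)=h^0(\omega_X)$ and $q(X)=h^1(\OO_X)$.

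Let $A=\operatorname{Hom}(G,\mathbb Q/\Z)$. By Pardini \cite{Pa}, $\pi_*\OO_X=\bigoplus_{a\in A}\OO_W(-L_a)$ with $L_0=0$, the branch divisor is a reduced sum $D=\sum_{0\ne\sigma\in G}D_\sigma$, and
\begin{equation}\label{eq.data}
L_a+L_b\sim L_{a+b}+\sum_\sigma\big\lfloor\fr{a(\sigma)}+\fr{b(\sigma)}\big\rfloor D_\sigma,\qquad
L_a\equiv\sum_\sigma\fr{a(\sigma)}D_\sigma .
\end{equation}
Conversely, such \emph{building data}, with $L_a\not\sim0$ for $a\ne0$, define a normal irreducible cover. It is smooth if the $D_\sigma$ are smooth, $D$ has normal crossings, and $\langle\sigma\rangle\cap\langle\tau\rangle=0$ whenever $\sigma\neq\tau$ and $D_\sigma$ meets $D_\tau$.

We use the following known results.
\begin{enumerate}
\item[(F1)] $K+H$ is base point free unless $W$ is a scroll or $\PP^2$ \cite{SV}.
\item[(F2)] If $\varphi$ is a surjective morphism from a smooth projective surface $S$ to a smooth curve $B$, then $\varphi_*\omega_{S/B}$ is nef (Fujita; see \cite[Theorem III]{Vi}).
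\item[(F3)] If $Y$ is normal and projective, then $\operatorname{Pic}^0Y$ is an abelian variety. Hence $b_1(Y)=2h^1(\OO_Y)$, and the Albanese morphism of $Y$ induces an isomorphism on $H^1(\OO)$ \cite{Kl}.
\item[(F4)] An isolated singularity $z^2=F(x,y)$, with Milnor number $\mu$ and geometric genus $p_g$, satisfies $\mu>8p_g$ \cite{To}.
\end{enumerate}

Finally, on a $\PP^1$-bundle over a curve of genus $\gamma$ put $\xi=-\frac12K+(\gamma-1)f$. Then $\xi^2=0$ and $\xi f=1$, so $\xi$ is pseudo-effective. Riemann--Roch reads
\begin{equation}\label{eq.bundle}
\chi(-L)=(Lf-1)(L\xi+\gamma-1).
\end{equation}

\section{Abelian canonical covers of arbitrary degree}\label{sec.general}

\subsection{The canonical character}
The next lemma is a uniform version of the results proved group by group in \cite[Section 3]{DG}.

\begin{lemma}\label{lem.crit}
The cover $\pi$ is canonical if and only if there is $\kappa\in A$ such that
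\begin{enumerate}
\item[(i)] $L_\kappa\sim H-K$;
\item[(ii)] $\kappa(\sigma)=-1/\operatorname{ord}\sigma$ whenever $D_\sigma\ne0$;
\item[(iii)] $h^0(K+L_a)=0$ for all $a\ne\kappa$.
\end{enumerate}
In that case $L_a+L_{\kappa-a}\sim H-K$ for all $a$.
\end{lemma}

\begin{proof}
An isomorphism $\pi^*\OO_W(H)\to\omega_X$ is unique up to a scalar, so $G$ acts on it by a character. Therefore, for some $\kappa$, its direct image maps each $\OO_W(H-L_a)$ onto the summand $\OO_W(K+L_{\kappa-a})$ of $\pi_*\omega_X$. This gives (i) and the last assertion. Counting sections gives (iii). If $D_\sigma\neq0$, then \eqref{eq.data} now yields $\fr{a(\sigma)}+\fr{(\kappa-a)(\sigma)}<1$ for all $a$. Choosing $a$ with $a(\sigma)=-1/\operatorname{ord}\sigma$ gives (ii).

Conversely, (ii) implies that all the products $\OO(-L_a)\otimes\OO(-L_{\kappa-a})\to\OO(-L_\kappa)$ are isomorphisms. By duality $\omega_X\simeq\pi^*\OO_W(K+L_\kappa)$, and (i) and (iii) finish the proof.
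\end{proof}

From now on $\pi$ is canonical and $n\ge3$. By the lemma, every subgroup of $A$ containing $\kappa$ defines a canonical cover of $W$. Put $q_a=h^1(-L_a)$. For $a\ne0,\kappa$ we have $h^0(-L_a)=h^2(-L_a)=0$, so
\begin{equation}\label{eq.RR}
\chi(-L_a)=\chi(\OO_W)+\tfrac12L_a(K+L_a)=-q_a .
\end{equation}
Subtract the same equation for $\kappa-a$ and use $K+L_a\sim H-L_{\kappa-a}$. This gives
\begin{equation}\label{eq.deg}
HL_a=\theta-q_a+q_{\kappa-a}\qquad(a\ne0,\kappa).
\end{equation}

\begin{lemma}\label{lem.W}
We have $\kappa\ne0$, $p_g(W)=0$, $q(W)\le1$, and $HL_a>0$ for all $a\ne0$. The exponent of $G$ equals the order $r$ of $\kappa$.
\end{lemma}

\begin{proof}
If $D=0$, then $K\equiv H$ is ample, so $\chi(\OO_W)>0$, contrary to \eqref{eq.RR}. Hence $D\ne0$. It follows that $\kappa\ne0$, $\theta>0$ and $p_g(W)=0$.

Suppose $q(W)\ge2$. Then $\chi(\OO_W)<0$, so there is a ruling $p:W\to B$ over a curve of genus at least $2$. Since $L_\kappa f\ge3$ and $n\ge 3$, some $a\ne\kappa$ has $L_af\ge2$. Apply (F2) to an equivariant resolution of $X$. One eigensheaf is a nef subsheaf of $p_*\OO_W(K+L_a)\otimes\omega_B^{-1}$ of rank $L_af-1>0$. Riemann--Roch on $B$ gives $h^0(K+L_a)>0$, a contradiction.

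If $a\ne0$ and $HL_a=0$, then $L_a\equiv0$ and $a\ne\kappa$. Thus $\chi(-L_{\kappa-a})=\chi(\OO_W)+\theta>0$, contrary to \eqref{eq.RR}. Finally, $r\sigma=0$ whenever $D_\sigma\ne0$. So $L_{ra}\equiv0$, and hence $ra=0$, for all $a$.
\end{proof}

\subsection{Groups of exponent at least $3$}
Let $r\ge3$ and $\lambda=-\kappa$. We write $L_j,q_j$ for $L_{j\lambda},q_{j\lambda}$, and $\Delta_m$ for the sum of the $D_\sigma$ with $\operatorname{ord}\sigma=m$. Then $\Delta_m\ne0$ for some $m\ge3$, and
\begin{equation}\label{eq.cyc}
L_j\equiv\sum_m\fr{j/m}\Delta_m,\qquad H\equiv K+L_{-1}\equiv K+L_1+L_{-2}.
\end{equation}

\begin{prop}\label{prop.mmp}
There is a birational morphism $\rho:W\to W_0$, where $W_0$ is $\PP^2$ or a $\PP^1$-bundle, with the following properties. Bars denote direct images.
\begin{enumerate}
\item $\bar H$ is ample, and $\bar L_1f=1$ in the bundle case.
\item $L_1$ is big and $q_1=0$.
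\item If $r\le5$, then $\rho$ is an isomorphism. If $r=6$, then $\chi(-\bar L_j)=\chi(-L_j)$ for $j=2,3$.
\end{enumerate}
\end{prop}

\begin{proof}
We contract one curve at a time. We use only that $H$ is ample, $D$ is reduced, $\Delta_m\neq0$ for some $m\ge3$, \eqref{eq.cyc} holds, and $\chi(-L_1)\le0\le\chi(\OO_W)$.

\emph{Step 1: $P=K+L_1$ is not nef.} Otherwise $0\le PL_1\le-2\chi(\OO_W)\le0$. Then $\chi(\OO_W)=0$ and $P$ has degree $0$ on every component of $D$. Hence $L_{-2}^2=HL_{-2}>0$, and $P\equiv0$ by the index theorem. So $-K\equiv L_1$ is big, and $W$ is ruled over an elliptic curve.

On a relatively minimal model we still have $-K\equiv\sum\Delta_m/m$, and this class is big. By adjunction, a component of negative square would be rational, hence a fibre, which is absurd. So $-K$ is nef and big there, contradicting $K^2=0$.

\emph{Step 2: the contractions.} Take an extremal ray of the closed cone of curves on which $P$ is negative. If the ray is nef, then $K$ is negative on it. By Mori's theorem, $W$ is then $\PP^2$ or a $\PP^1$-bundle with $Pf<0$, and we stop.

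Otherwise the ray is spanned by a curve $E$ with $E^2=-k<0$. If $E\not\subset D$, then $KE=-1$ and $L_1E=0$, so $HE=-1$, which is absurd. Thus $E\subset\Delta_{m_0}$ for some $m_0$. List as $m_1,\dots,m_s$ the orders attached to the components of $D-E$, each repeated according to its intersection number with $E$. The integer
\[PE=2p_a(E)-2+k(1-1/m_0)+\sum_{i\ge1}1/m_i\]
is negative. So $p_a(E)=0$ and $k(1-1/m_0)+\sum_{i\ge1} 1/m_i=1$. This gives $HE=s+k-3$. It also gives $k\le2$, with $s=0$ if $k=2$. Since $HE>0$, we conclude that
\[k=1,\qquad s\ge3,\qquad \sum_{i\ge1}1/m_i=1/m_0,\qquad L_1E=0 .\]
In particular some $m_i$ is at least $3m_0\ge6$. If $r=6$, then $(m_0;m_1,\dots,m_s)=(2;6,6,6)$ and $L_2E=L_3E=1$. Contracting $E$ does not change $\chi(-L)$ when $LE\in\{0,1\}$. So our hypotheses persist, and (3) holds.

\emph{Step 3.} At the end $L_1=\rho^*\bar L_1$. In the bundle case $\bar L_1f\le1$, and $\bar Hf>0$ forces equality. In both cases $H^1(-\bar L_1)=0$, so $q_1=0$. As $q(W)\le1$, the class $-K_{W_0}$ is pseudo-effective, so $\bar L_{-1}\equiv\bar H-K_{W_0}$ is big. By \eqref{eq.cyc}, $\bar L_1$ is represented by an effective $\mathbb Q$-divisor with the same support, so it is big too.
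\end{proof}

\begin{theorem}\label{thm.exp}
If $G$ has exponent $r\ge3$, then $r\in\{3,4,6\}$ and $W$ is $\PP^2$ or a scroll.
\end{theorem}

\begin{proof}
We may assume $A=\langle\lambda\rangle$, which we identify with $\Z_r$, so that $\kappa=-1$. Suppose $r\notin\{3,4,6\}$, and choose a unit $j\ne\pm1$ of $\Z_r$. Then $L_j\equiv L_{j-1}+L_1$ by \eqref{eq.cyc}. With \eqref{eq.deg} and $q_1=0$, this gives
\begin{equation}\label{eq.star}
q_{j-1}+q_{-j-1}=q_j+q_{-j}+q_{-2}+\theta>0 .
\end{equation}

\emph{Step 1: the Albanese image of $X$ is a curve.} The $1$-forms of $\operatorname{Alb}X$ have a basis of eigenvectors for $G$. Say that such a form has type $a$ if its conjugate lies in $H^1(-L_a)$. By Lemma~\ref{lem.crit} (iii), two forms of types $a,b$ have zero wedge product on a resolution of $X$ unless $a+b=-1$.

If the image is a surface, some two eigenforms have nonzero product. Every eigenform then has nonzero product with one of these two. So the set $S$ of all $a$ with $q_a>0$ has the form $\{a,-1-a\}$. By \eqref{eq.star}, after possibly changing the sign of $j$, we have $S=\{j-1,-j\}$. The representation of $G$ on $H^1(\operatorname{Alb}X,\mathbb C)$ is defined over $\mathbb Q$, so $q_1+q_{-1}=q_j+q_{-j}>0$. Hence $-1\in S$, which is false.

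\emph{Step 2.} Let $X\to B$ be the Stein factorization of the Albanese map, so that $H^1(\OO_X)=H^1(\OO_B)$. Let $G_0$ be the kernel of the action of $G$ on $B$, and $A_0\subset A$ its annihilator. Then $q_a=0$ for $a\notin A_0$.

Since $L_1$ is big, $D$ has a component that is horizontal for $W\to B_0=B/G$. Its inertia group lies in $G_0$, so $A_0\ne A$. Hence $q_j=q_{-j}=q_{-1}=0$. In particular $h^1(H)=0$ and $\theta=h^0(H)-\chi(\OO_W)\ge2$.

For $i=\pm j-1$, Lemma~\ref{lem.W} and \eqref{eq.deg} give $q_i<\theta$. By \eqref{eq.star} both of these $q_i$ are positive. So $j-1$, $-j-1$ and their sum $-2$ lie in $A_0$, and $B$ has genus at least $2$.

\emph{Step 3.} Since $\kappa\notin A_0$, a resolution of $Y=X/G_0$ has $p_g=0$. It also has $q\ge2$, so it is ruled. Thus the general fibres of $Y\to B$ and of $W\to B_0$ are rational. In particular every fibre of $W\to B_0$ has a component of multiplicity one.

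Now $Y$ is birational to $W\times_{B_0}B$. Restrict it to a disc transversal to such a component. We see that the monodromy of $B\to B_0$ at each branch point $x$ is the class of some $\sigma$ with $D_\sigma\ne0$. Let $m_x$ be the order of this $\sigma$. Riemann--Roch on $B_0$ gives
\[q_i=g(B_0)-1+\sum_x\fr{i/m_x}\qquad(0\ne i\in A_0).\]
As $j$ is a unit, $\fr{(j-1)/m}+\fr{(-j-1)/m}=\fr{-2/m}$ for every $m\mid r$. Therefore
\[q_{j-1}+q_{-j-1}=q_{-2}+g(B_0)-1\le q_{-2},\]
contrary to \eqref{eq.star}. So $r\in\{3,4,6\}$.

\emph{Step 4: the surface $W$.} According as $r=3,4,6$, write $\bar H-K_{W_0}$ as $2\bar L_1$, $\bar L_1+\bar L_2$ or $\bar L_2+\bar L_3$. Each summand $L$ has $\chi(-L)\le0$, by Proposition~\ref{prop.mmp} (3). If $W_0=\PP^2$, the summands have degree at most $2$, so $\bar H$ is a line. Then $H^2>0$ forces $W=W_0$.

Otherwise, let $m_1,\dots,m_s$ be the orders at the branch points on a general fibre. Then $\sum1/m_i=1$ and $Hf=s-3$. If $s\ge5$, then $r=6$ and the orders are $(3,6,6,6,6)$ or $(6,6,6,6,6,6)$. So $\bar L_jf\ge2$ for $j=2,3$, and \eqref{eq.bundle} gives $\bar L_j\xi\le1-\gamma$. Then $\bar H\xi\le0$, which is impossible. Hence $Hf=1$. As $H$ is ample, $W$ is a scroll.
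\end{proof}

\subsection{Groups of exponent $2$}

\begin{theorem}\label{thm.slope}
Let $G=\Z_2^k$ with $k\ge2$. For every $a\ne0,\kappa$,
\begin{equation}\label{eq.sq}
\sum_{a(\sigma)\ne0}D_\sigma^2\ge2\big(K^2-8\chi(\OO_W)\big).
\end{equation}
Moreover $K_X^2\le8\chi(\OO_X)$, and equality forces equality in \eqref{eq.sq} for all $a\neq0,\kappa$.
\end{theorem}

\begin{proof}
Let $Y\to W$ be the double cover attached to $a$. It is branched along $C=\sum_{a(\sigma)\ne0}D_\sigma\sim2L_a$. For a singular point $x$ of $C$, let $\mu_x$, $\delta_x$ and $\nu_x$ be its Milnor number, delta invariant and number of branches. Let $p_x$ be the geometric genus of the point of $Y$ above $x$.

From $\mu_x=2\delta_x-\nu_x+1$ and $\mu_x\ge(\nu_x-1)^2$ we get $\mu_x-\delta_x\ge\frac12(\mu_x-\sqrt{\mu_x})\ge0$. If $p_x>0$, then (F4) gives $\mu_x\ge9$, and this bound is at least $\mu_x/3\ge2p_x$. So in every case $\mu_x-2p_x\ge\delta_x$.

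Let $\tilde Y$ be a resolution of $Y$. Since $H^2(\OO_Y)=0$, the Leray sequence gives $q(\tilde Y)=q(W)+q_a+\sum p_x$. The exceptional curves have a nondegenerate intersection matrix, so $b_3(Y)=b_3(\tilde Y)=2q(\tilde Y)$. With (F3), the anti-invariant parts of $H^1(Y,\mathbb Q)$ and $H^3(Y,\mathbb Q)$ have dimensions $2q_a$ and $2q_a+2\sum p_x$. The anti-invariant cohomology has Euler characteristic $\chi_{\rm top}(W)-\chi_{\rm top}(C)$. Hence
\[\chi_{\rm top}(W)+C(K+C)-\sum\mu_x\ge-4q_a-2\sum p_x .\]
Now $\sum\delta_x$ is at least the sum of the pairwise intersection numbers of the $D_\sigma$ contained in $C$. Therefore
\[\chi_{\rm top}(W)+C(K+C)+4q_a\ge\sum\delta_x\ge\tfrac12C^2-\tfrac12\sum_{a(\sigma)\ne0}D_\sigma^2 .\]
By \eqref{eq.RR}, $\frac12C^2+KC+4q_a=-4\chi(\OO_W)$. So Noether's formula gives \eqref{eq.sq}.

Over $a\in A$, the mean of $L_a$ is $D/4\equiv(H-K)/2$, and the mean of $L_a^2$ is $(D^2+\sum D_\sigma^2)/16$. Averaging Riemann--Roch gives
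\begin{equation}\label{eq.chi}
\frac{\chi(\OO_X)}n=\chi(\OO_W)+\frac{d-K^2}8+\frac1{32}\sum_\sigma D_\sigma^2 .
\end{equation}
Each nonzero $D_\sigma$ occurs in \eqref{eq.sq} for exactly one of $a$ and $\kappa-a$. Adding these two inequalities gives $8\chi(\OO_X)\ge nd=K_X^2$, together with the statement on equality.
\end{proof}

\begin{corollary}\label{cor.two}
Let $G=\Z_2^k$ with $k\ge3$, and put $q=\sum_{a\ne0,\kappa}q_a$. Then
\begin{equation}\label{eq.key}
(n/8-1)\,d+g+q\le3-2q(W),
\end{equation}
with equality if and only if $K_X^2=8\chi(\OO_X)$. If $W$ is neither $\PP^2$ nor a scroll, then $n=8$, $q(W)=0$ and $1\le g\le3-q$.
\end{corollary}

\begin{proof}
Substitute $\chi(\OO_X)=2\chi(\OO_W)+\theta-q$ in the theorem. In the last case, (F1) gives $g-q(W)=h^0(K+H)\ge1$, and $d\ge3$.
\end{proof}

\section{Abelian canonical covers of $\PP^2$ and of scrolls}\label{sec.scrolls}

\subsection{Scrolls other than the quadric}
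On a scroll put $u(a)=L_af$. Then $u(a)+u(\kappa-a)=3$. Let $T\subset A$ consist of $0$ and of all $a\ne\kappa$ with $u(a)\ge2$. The complement of $T$ is $\kappa-T$, so $|T|=n/2$.

\begin{prop}\label{prop.scroll}
If $W$ is a scroll other than the quadric, then $T$ is a subgroup and $n\le8$.
\end{prop}

\begin{proof}
Let $W=\F_e$ and $H\sim C_0+mf$, where $C_0^2=-e$ and $m\ge2$. Put $v(a)=(K+L_a)C_0+2$. By \eqref{eq.data}, $v$ is a nonnegative combination of the functions $\fr{a(\sigma)}$ plus $e(1-\fr{a(\sigma_0)})$. Here $C_0\subset D_{\sigma_0}$, or $\sigma_0=0$ if $C_0\not\subset D$. So $v(a+b)\le v(a)+v(b)$.

Nef divisors on $\F_e$ are effective, so $v\le1$ on $T\setminus0$. We also have $v(a)+v(\kappa-a)=m+2$ and $v(\kappa)\ge3$. Hence $v\ge3$ outside $T$, and $T$ is a subgroup.

Now let $W$ be an elliptic scroll, so that $\xi=-K/2$. By \eqref{eq.bundle}, $L_a\xi\le0$ for $a\in T\setminus0$. If $\xi$ were not nef, there would be a section $C_0$ with $C_0^2<0$. For such an $a$, adjunction and \eqref{eq.data} would give $(K+L_a)C_0>0$. But $K+L_a\equiv(u(a)-2)\xi+(L_a\xi)f$ has degree at most $0$ on $C_0$. So $\xi$ is nef. Consequently
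\begin{equation}\label{eq.ell}
L_a\xi=0\ \ (a\in T),\qquad L_a\xi=L_\kappa\xi=d/2\ \ (a\notin T).
\end{equation}
Thus $T$ is the annihilator of the $\sigma$ with $D_\sigma\xi>0$, and it is again a subgroup.

Let $m_\sigma$ be the order of $\sigma$, and $m'_\sigma\le m_\sigma$ its order as a character of $T$. Averaging $u$ over $T$ gives
\begin{equation}\label{eq.mean}
2\Big(1-\frac2n\Big)\le\frac12\sum_\sigma\Big(1-\frac1{m'_\sigma}\Big)D_\sigma f\le\frac{u(\kappa)}2=\frac32 .
\end{equation}
So $n\le8$.
\end{proof}

\begin{theorem}\label{thm.elliptic}
Let $W$ be an elliptic scroll and $G\ne\Z_2,\Z_2^2$.
\begin{enumerate}
\item If $\pi$ is canonical, then up to an automorphism of $G$ the nonzero $D_\sigma$ are $D_\tau\equiv df$ and those in one of the following rows:
\[\begin{array}{lll}
G=\Z_4,&\tau=2,&D_1\equiv-2K;\\
G=\Z_6,&\tau=3,&D_1\equiv D_2\equiv-K;\\
G=\Z_2^3,&\tau=111,&D_{100}\equiv D_{010}\equiv D_{001}\equiv-K;\\
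G=\Z_2\times\Z_4,&\tau=10,&D_{01}\equiv D_{13}\equiv-K.
\end{array}\]
\item Conversely, take building data of one of these types, and let $\kappa$ be given by Lemma~\ref{lem.crit} (ii). The cover is canonical if and only if $L_\kappa\sim H-K$ and $L_a\not\sim-K$ whenever $a(\tau)=0$. All four types occur.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau$ be the element of order $2$ that annihilates $T$, and put $d_\sigma=D_\sigma f$. By \eqref{eq.ell}, $D_\sigma\equiv d_\sigma\xi$ for $\sigma\ne\tau$, and $D_\tau\equiv d_\tau\xi+df$. It remains to find the $d_\sigma$. We have $n\in\{4,6,8\}$. For $G=\Z_n$ we normalize so that $\lambda(1)=1/n$.

For $\Z_4$ we have $\frac34d_1+\frac12d_2=3$ and $\frac12d_1=u(2\lambda)\ge2$. So $(d_1,d_2)=(4,0)$.

For $\Z_6$ we have $3-\frac12d_3=\frac12u(2\lambda)+u(4\lambda)\ge3$. So $d_3=0$ and $u(2\lambda)=u(4\lambda)=2$, whence $d_1=d_2=2$.

For $n=8$, equality holds in \eqref{eq.mean}. So $u=2$ on $T\setminus0$, and $m'_\sigma=m_\sigma$ if $d_\sigma>0$. In particular $d_\tau=0$. If $T\simeq\Z_2^2$, then $G=\Z_2^3$, and $u=2$ gives the third row. If $T=\langle b\rangle\simeq\Z_4$, then $u(2b)=2$ gives four branch points of order $4$ on $f$. There are no others, since $u(\kappa)=3$. As $u(b)=2$, the character $b$ takes each value $\pm\frac14$ twice. This is the fourth row.

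In every row, $K+L_a\equiv0$ for $a\in T\setminus0$, and $(K+L_a)f<0$ for the other $a\ne\kappa$. So the criterion in (2) is Lemma~\ref{lem.crit}.

For existence, take the $G$-cover of $\PP^1$ with $d_\sigma$ branch points of monodromy $\sigma$. Take also a connected $G$-cover of an elliptic curve $B$ with six branch points of monodromy $\tau$. It exists because $G/\langle\tau\rangle$ has at most two generators. The sum of the pullbacks of their building data to $\PP^1\times B$ satisfies the criterion, with $H$ of bidegree $(1,3)$.
\end{proof}

\subsection{Covers of degree greater than $8$}
We denote by $h$ and $f$ the two rulings of the quadric $\F_0$.

\begin{theorem}\label{thm.high}
\begin{enumerate}
\item Let $\pi$ be an abelian canonical cover of degree $n>8$ of a smooth surface. Then $W$ is a plane or a quadric. Up to automorphisms of $G$ and $W$, the nonzero $D_\sigma$ are as follows:
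\begin{enumerate}
\item $W=\PP^2$, $G=\Z_3^2$, and the three $D_{(1,x)}$, $x\in\Z_3$, are conics;
\item $W=\PP^2$, $G=\Z_2^4$, and the eight $D_{(1,x)}$, $x\in\Z_2^3$, are lines;
\item $W=\F_0$, $G=\Z_2^4$, $D_{1000}\sim D_{0100}\sim D_{0010}\sim2h$, $D_{1110}\sim2f$, and $D_{1001}\sim D_{0101}\sim D_{0011}\sim D_{1111}\sim f$;
\item $W=\F_0$, $G=\Z_4\times\Z_2^2$, $D_{(1,x)}\sim h$ for all $x\in\Z_2^2$, and $D_{(2,x)}\sim2f$ for $x\ne0$.
\end{enumerate}
\item Conversely, such divisors define a canonical cover whenever their sum is reduced. The surface $X$ is smooth for a general choice in (a) and (b), and for every such choice in (c) and (d).
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.exp}, Corollary~\ref{cor.two} and Proposition~\ref{prop.scroll}, $W$ is $\PP^2$ or the quadric, and $r\in\{2,3,4,6\}$. The branch points on a general line carry labels $\sigma_1,\dots,\sigma_N\in G$. The \emph{weight} of $a$ on that line is the number of $i$ with $a(\sigma_i)\ne0$. It equals the degree of $L_a+L_{-a}$ on the line. We write $A[p]$ for the $p$-torsion of $A$.

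\smallskip\emph{Case 1: $W=\PP^2$.} This case is essentially in \cite{DuG}, and the same combinatorial problem is solved for lattice simplices in \cite[Theorem 3.1]{HNT}. We include a short argument.

By Lemma~\ref{lem.crit}, $H$ is a line and $\deg L_a=2$ for $a\ne0,\kappa$. So every $a\ne0,\pm\kappa$ has weight $4$. The weight $N$ of $\kappa$ is $8$ if $r=2$, and $6$ otherwise.

If $r$ is prime, average the weight over the subgroup where $a(\sigma_i)=0$. This gives
\[4(1-r/n)=(N-\deg D_{\sigma_i})(1-1/r).\]
So $\deg D_{\sigma_i}$ is $16/n$ for $r=2$ and $18/n$ for $r=3$. We obtain (b) and (a).

If $r=4$, then $2\kappa$ has weight $4$, so four labels have order $4$. Every nonzero element of $2A$ is nonzero on all four, so $|2A|=2$. Averaging over $A[2]$ gives $4(1-1/|A[2]|)\le3$. Thus $n\le8$.

If $r=6$ and $p=2,3$, then likewise exactly four labels have order divisible by $p$. Every nonzero element of $A[p]$ is nonzero on all four. So $A[p]$ is cyclic and $n=6$.

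\smallskip\emph{Case 2: $W$ is the quadric.} Put $u(a)=L_af$ and $v(a)=L_ah$. Then $u(\kappa)=v(\kappa)=3$, and Lemma~\ref{lem.crit} (iii) is equivalent to:
\begin{equation}\label{eq.Q}
\text{for $a\ne0,\kappa$, exactly one of $u(a)$ and $v(a)$ is at least $2$.}
\end{equation}
Since $n=2|T|$ is even, $r\ne3$.

\emph{Let $r=6$.} The orders on a ruling satisfy $\sum(1-1/m_i)=3$. The solutions, with the degrees of $(L_\lambda,L_{2\lambda})$ below them, are
\[\begin{array}{ccccc}
(3,3,6,6)&(2,2,2,3,6)&(2,2,2,2,2,2)&(2,6,6,6)&(2,2,3,3,3)\\
(1,2)&(2,1)&(3,0)&(1,1)&(2,2).
\end{array}\]
By \eqref{eq.Q}, the two rulings carry either the first and one of the next two, or the last two.

In each case one ruling has only two even orders. So every nonzero $a\in A[2]$ has weight at least $4$ on the other ruling. But $a$ and $a+3\kappa$ have disjoint supports among at most six points. Hence $A[2]=\langle3\kappa\rangle$.

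Now let $0\ne a\in A[3]$, and apply \eqref{eq.Q} to $\pm a$. In the first two cases, $a$ is nonzero at all four points of $(3,3,6,6)$. In the last case it has weight $3$ on both rulings, so it is nonzero at every point of order divisible by $3$. Thus $A[3]$ is cyclic and $n=6$.

\emph{Let $r=4$.} By \eqref{eq.Q} for $\lambda$, we may assume that $f$ carries $(4,4,4,4)$ and that $h$ carries $(2,2,2,4,4)$ or $(2,2,2,2,2,2)$. Then $v\le1$ on $2A$. So every nonzero element of $2A$ has weight $4$ on $f$, and $2A=\langle2\kappa\rangle$.

Let $V$ be the subgroup of $A[2]$ vanishing at one fixed branch point of $f$. It has order $n/4\ge4$, and $A=\langle\kappa\rangle\oplus V$. On $V$ we have $u\le1$, so its nonzero elements have weight at least $4$ on $h$. The mean weight of $V$ on $h$ is at most half the number of branch points. Hence $h$ has six branch points, $|V|=4$, and all three weights equal $4$.

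Then $v(a+2\kappa)=2$ for $0\ne a\in V$, so \eqref{eq.Q} excludes $u(a)=0$. Thus these $a$ have weight $2$ on $f$. It follows that the labels on $f$ restrict to the four characters of $V$, once each. The labels on $h$ restrict to the three nontrivial characters, twice each. This is (d).

\emph{Let $r=2$.} By \eqref{eq.key}, $n=16$ and $q\le1$. Each ruling has six branch points. If $q=0$, then by \eqref{eq.deg} every $a\ne0,\kappa$ has total weight $6$ on these twelve points. The mean weight of the subgroup vanishing at one of the points would be $21/4$. This is impossible, because the mean weight of a subgroup lies in $\frac12\Z$.

So $q=1$. After possibly exchanging the rulings, there is one character $b$ with $(u,v)=(0,2)$, and every $a\notin\langle b,\kappa\rangle$ has $(u,v)=(1,2)$ or $(2,1)$. If $u(a)=1$, then $v(a)=v(a+b)=2$. So on $h$ the character $a$ is nonzero at both points outside the support of $b$, and at two of the four points inside it.

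Take two such characters $a_1,a_2$, distinct modulo $b$. Their sum vanishes at the two outer points, so it has $(u,v)=(2,1)$. Hence the supports of $a_1$ and $a_2$ are disjoint on $f$, and share exactly one of the four inner points on $h$. In the basis $a_1,\ a_2,\ \kappa+a_1+a_2,\ b$ of $A$, this is (c).

\smallskip For (2), compute the $L_a$ by \eqref{eq.data}. In (a) and (b) they have degree $2$ for $a\ne0,\kappa$. In (c) and (d), up to exchanging the rulings, $(u,v)$ takes the values $(0,0)$, $(3,3)$, $(0,2)$, $(3,1)$ once each, and $(1,2)$, $(2,1)$ six times each. Lemma~\ref{lem.crit} and the smoothness criterion now apply.
\end{proof}

\section{Covers with group $\Z_2^3$ of the remaining surfaces}\label{sec.sporadic}

Let $G=\Z_2^3$. Write $D_1,\dots,D_4$ for the divisors $D_\sigma$ with $\kappa(\sigma)\ne0$. The six characters other than $0$ and $\kappa$ give classes $L_{ij}$ with $2L_{ij}\sim D_i+D_j$. We put $q_{ij}=h^1(-L_{ij})$.

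Consider the following six types of data. Here $\ell$ is the class of a line, the $e_i,P_i,Q_i$ are exceptional curves over distinct points, and $e=e_1+\dots+e_4$.
\begin{enumerate}
\item[I.] $W$ is $\PP^2$ blown up at three points and $H=-K$. We have $D_1\sim-K$ and $D_{i+1}\sim-K+2(e_i-e_{i+1})$ for $i=1,2,3$, with the indices of the $e_i$ read modulo $3$.
\item[II.] $W$ is $\PP^2$ blown up at five points and $H=-K$. The $D_i$ have classes
\[-K\pm(e_1-e_2)\pm(e_3-e_4)\pm(\ell-e_1-e_2-e_5),\]
where an even number of the three signs is negative.
\item[III.] $W$ is $\F_0$ blown up at four points and $H=-K$. We have
\[D_1\sim4h-e,\quad D_2\sim4h+4f-3e,\quad D_3,D_4\sim2f\pm(e_1+e_2-e_3-e_4).\]
\item[IV.] $W$ is $\F_0$ blown up at four points and $H=-K+f$. We have $D_1\sim4h-e$, $D_4\sim2f+e$, and
\[D_2\sim2h+4f-e-2e_1-2e_2,\qquad D_3\sim2h+4f-e-2e_3-2e_4 .\]
\item[V.] $W$ is a conic bundle over $\PP^1$ with six singular fibres $E_{ij}+E_{ji}$, $1\le i<j\le4$, and $H=-K+2f$. We have $D_i\sim-K-2f+2\sum_{j\ne i}E_{ij}$.
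\item[VI.] $W$ is $\PP^2$ blown up at six points and $H=4\ell-\sum_{i=1}^3(P_i+Q_i)$. We have $D_4\sim5\ell-\sum P_i-3\sum Q_i$ and, with indices modulo $3$,
\[D_i\sim3\ell-3P_i+P_{i+1}-P_{i+2}+Q_i-Q_{i+1}-Q_{i+2}\qquad(i=1,2,3).\]
\end{enumerate}
An \emph{inner projection} of such data is obtained by blowing up a finite, possibly empty, set of points and subtracting the exceptional curves from $H$ and from each $D_i$. Under this operation the classes $K+L_{ij}$ are simply pulled back.

\begin{theorem}\label{thm.sporadic}
\begin{enumerate}
\item Let $\pi$ be canonical with group $\Z_2^3$, and let $W$ be neither $\PP^2$ nor a scroll. After renumbering the $D_i$, the data of $\pi$ are an inner projection of data of one of the types I--VI.
\item Conversely, such data, with $H$ very ample and $D$ reduced, define a canonical cover if and only if no $K+L_{ij}$ is effective. Each of the types I--VI is realized by a canonical cover with $X$ smooth.
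\end{enumerate}
\end{theorem}

\subsection{Numerical preliminaries}
Assume the hypotheses of (1). By Corollary~\ref{cor.two}, $q(W)=0$ and $1\le g\le3-q$, where $q=\sum q_{ij}$. Castelnuovo's bound gives $d\ge5$ if $g=2$, and $d\ge6$ if $g=3$. So $d>2g-2$ and $h^1(H)=0$. Therefore $p_g(X)=d+2-g$ and $q(X)=q$. The equality case of Theorem~\ref{thm.slope} gives
\begin{equation}\label{eq.equal}
g+q=3\ \Longrightarrow\ D_i^2=K^2-8\ \text{ for all }i.
\end{equation}
Put $\chi_i=\chi(\OO_{D_i})=-\frac12D_i(K+D_i)$. It is at most the number of connected components of $D_i$. From \eqref{eq.chi} and $\chi(\OO_X)=2+\theta-q$ we get
\begin{equation}\label{eq.sum}
\textstyle\sum\chi_i=12+d-K^2+2q .
\end{equation}
The degrees $HD_i$ are computed from \eqref{eq.deg} and $D_i\equiv L_{ij}+L_{ik}-L_{jk}$. In particular $HD_i=\theta$ if $q=0$.

An \emph{exceptional line} is a $(-1)$-curve $E$ with $HE=1$. The four numbers $D_iE$ have sum $4$ and the same parity. They are at least $-1$, and at most one is negative. So, up to order, the \emph{vector} $(D_iE)_i$ of $E$ is
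\[(1,1,1,1),\qquad(3,1,1,-1),\qquad(2,2,0,0)\quad\text{or}\quad(4,0,0,0).\]
In particular $L_{ij}E\in\{0,1,2\}$. We call $E$ \emph{idle} in the first case. Contracting disjoint idle lines undoes an inner projection.

The class $M=K+H$ is base point free, with $h^0(M)=g$ and $MH=2g-2$. If $g=1$, then $H=-K$. If $g\ge2$ and $M^2=0$, then by adjunction $W$ is a conic bundle over $\PP^1$ and $M\sim(g-1)f$. If $M^2>0$, then $g=3$.

\subsection{The case $M^2>0$}
Here $q=0$ and $K^2=M^2+d-8$. The curves orthogonal to $M$ are disjoint exceptional lines. Let $t$ be their number. The index theorem, applied to $M$ and $H+\sum E$, gives $M^2(d+t)\le16$. By \eqref{eq.sum},
\[20-M^2=\textstyle\sum\chi_i\le MD+t=16-2M^2+t .\]
So $t\ge5$, and hence $M^2=1$. Thus $W$ is $\PP^2$ blown up at $t=16-d\le10$ distinct points, and $H=4\ell-\sum E$. No four of the points are collinear.

Let $\bar D_i$ be the plane image of $D_i$, and $n_i$ its degree. Then $\sum n_i=14$. From \eqref{eq.equal} and $HD_i=14-t$ we get $\chi_i=(13-n_i)/2$, so $n_i$ is odd. On any blow-up of the plane,
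\begin{equation}\label{eq.plane}
\chi_i=\tfrac12n_i(3-n_i)+\sum_E\tfrac12(D_iE)(D_iE-1).
\end{equation}
So the last sum equals $5,5,9,17$ for $n_i=1,3,5,7$.

Let $x_i$ and $z_i$ count the $E$ with $D_iE=-1$ and $D_iE=3$ respectively. Then $\sum x_i=\sum z_i\le10$, and $z_i\le0,1,3,5$ for $n_i=1,3,5,7$. Since $\chi_i\le n_i+x_i$, we have $x_i\ge5,2$ for $n_i=1,3$.

Among the six partitions of $14$ into four odd parts, only $(1,3,5,5)$ and $(3,3,3,5)$ meet these bounds. Both do so with equality everywhere, and with $x_i=0$ when $n_i=5$. By \eqref{eq.plane}, every $E$ that is not idle then has vector $(3,1,1,-1)$ up to order. Moreover, by \eqref{eq.RR}, if $L_{ij}$ has plane degree $3$ or $4$, then $L_{ij}E=2$ for exactly one or three lines $E$ respectively.

\emph{Degrees $(3,3,3,5)$.} For $i\le3$, let $P_i$ be the line with $D_iP_i=3$. Each of $L_{12},L_{23},L_{13}$ has degree $2$ on exactly one $P_i$. So we can number the $D_i$ in such a way that $D_{i+1}P_i=1$ and $D_{i+2}P_i=-1$, with indices modulo $3$. Each $L_{i4}$ has degree $2$ on $P_i$, and hence on exactly two of the three lines with $D_4E=3$. Call the remaining one $Q_i$. This is an inner projection of type VI.

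\emph{Degrees $(1,3,5,5)$.} We show that this does not occur. Let $P$ be the triple point of $\bar D_2$, let $Q_1,Q_2,Q_3$ be those of $\bar D_3$, and $R_1,R_2,R_3$ those of $\bar D_4$. Both quintics contain all seven points. By the count for $L_{13}$ and $L_{14}$, we may assume that the line $\bar D_1$ contains $Q_1,R_1$ and none of the other five. Then the three lines of $\bar D_2$ contain $Q_2,Q_3,R_2,R_3$ and miss $Q_1,R_1$.

As $K+L_{23}$ and $K+L_{24}$ are not effective, $P$ lies on neither $Q_2Q_3$ nor $R_2R_3$. So we may assume that $P,Q_2,R_2$ are collinear. By B\'ezout, $\bar D_3$ is the triangle $Q_1Q_2Q_3$ together with a smooth conic $C$ through its vertices. Likewise $\bar D_4$ is the triangle $R_1R_2R_3$ together with a conic $C'\neq C$. The point $P$ is on no side of either triangle, so $P\in C\cap C'$.

Consider the collinear triples of the form $QQR$ or $QRR$. Each contains two of the nine pairs $(Q_i,R_j)$. No pair lies in two triples, and $(Q_1,R_1)$ and $(Q_2,R_2)$ lie in none. So there are at most three triples. Since $K+L_{34}$ is not effective, the six points $Q_i,R_j$ are not on a conic, and hence both forms occur.

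By symmetry, assume that there is exactly one triple $QQR$, containing $R_c$. The other two points $R_a,R_b$ lie on $C$. As $C\cap C'$ contains $P,R_a,R_b$, at most one $Q_i$ lies on $C'$. So two of the $Q_i$ lie on sides of $R_1R_2R_3$. They are not on $R_aR_b$, because $C$ is smooth. Thus the triples contain four distinct pairs $(Q_i,R_c)$, which is absurd.

\subsection{Conic bundles}\label{ss.conic}
Let $f$ be a conic bundle on $W$ with $K+H\sim(g-1)f$. For later use we allow $g=1$. Let $E_j+E_j'$, $j=1,\dots,t$, be the singular fibres. Then $K^2=8-t$ and $d=4g+4-t$, and \eqref{eq.sum} becomes
\begin{equation}\label{eq.sumc}
\textstyle\sum\chi_i=4g+8+2q .
\end{equation}
The numbers $a_i=D_if$ have sum $8$ and the same parity. Now let $x_i$ count the vertical lines $E$ with $D_iE=-1$. If $a_i>0$, then $\chi_i\le a_i+x_i$.

A divisor $Z$ with $Zf=a$ can be written $Z\equiv-\frac a2K+\beta f+\frac12\sum y_j(E_j'-E_j)$, where $y_j=ZE_j-\frac a2$. Put $\eta(Z)=HZ-\theta$. Eliminating $\beta$ gives
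\begin{equation}\label{eq.Z}
Z(K+Z)=\begin{cases}\eta(Z)+g-1-\sum y_j^2&\text{if }a=2,\\ 3\eta(Z)-3g-5+t-\sum y_j^2&\text{if }a=4.\end{cases}
\end{equation}
If $L_{12}f=2$, let $N_{12}$ be the number of singular fibres with $L_{12}E_j\ne1$. By \eqref{eq.RR}, \eqref{eq.deg} and \eqref{eq.Z},
\begin{equation}\label{eq.N}
N_{12}=g+1+q_{12}+q_{34},
\end{equation}
and similarly for the other pairs of indices.

\smallskip\emph{Case 1: $a_3=a_4=0$.} Then $L_{34}$ has degree $0$ on all vertical lines, so $L_{34}\sim kf$ with $k=1+q_{34}$. If also $a_2=0$, then $D_2,D_3,D_4$ consist of at most $3+q$ whole fibres in all, and $x_1=0$. This gives $\sum\chi_i\le11+q$, contrary to \eqref{eq.sumc}. So $a_1,a_2>0$, and the list of vectors gives $x_1=x_2=0$.

The divisor $D_3+D_4$ consists of $2k$ whole fibres. Let $s$ of them be split between $D_3$ and $D_4$. Then
\begin{equation}\label{eq.split}
\chi_3+\chi_4=2k+s,\qquad 4g+2q\le2k+s\le4+4q_{34}.
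\end{equation}
So $q_{34}\ge2g-2$, which forces $g=1$. In the remaining cases we assume $g\ge2$.

\smallskip\emph{Case 2: the $a_i$ are odd.} In each singular fibre one line has an even vector, so $\sum x_i\le t$. By \eqref{eq.sumc}, $t\ge4g$. Then $d\le4$, which is impossible.

\smallskip\emph{Case 3: $(a_i)=(4,2,2,0)$.} Up to exchanging $D_2$ and $D_3$, the vectors in a singular fibre are
\[(3,1,1,-1),(1,1,1,1);\qquad(1,3,1,-1),(3,-1,1,1);\]
\[(2,2,0,0),(2,0,2,0);\qquad\text{or}\qquad(4,0,0,0),(0,2,2,0).\]
Let $t_0,t_1,t_2,t_3$ count these four kinds. Then $x_1=0$, $x_2+x_3=t_1$ and $N_{23}=t_1+t_3$. The classes $L_{24},L_{34}$ have degree $1$ on $f$ and degree $0$ or $1$ on vertical lines, so $q_{24}=q_{34}=0$. Hence $\eta(D_1)\le q_{23}$. From \eqref{eq.Z} and \eqref{eq.N},
\[\chi_2+\chi_3=2+2q_{23}+t_1+t_2\le4+t_1,\qquad 2\chi_1=3g+5-3\eta(D_1)-t_2+3t_3\le8 .\]
The first inequality gives $t_2+2q_{23}\le2$. The second then gives
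\[g-1+t_3\le\eta(D_1)\le q_{23}\le3-g .\]
So $g=2$, $q=q_{23}=1$, $t_2=t_3=0$, $t_1=4$ and $\chi_1=4$. For $i=2,3$ we get $\eta(D_i)=-1$ and $\chi_i=2x_i\le2+x_i$. Thus $x_2=x_3=2$.

In each singular fibre, contract the line with $D_1E=1$. The image of $D_1$ still has $\chi=4$, so it consists of four disjoint sections. Hence the surface obtained is $\F_0$, and the image has class $4h$. Each $D_i$ is determined by its intersections with $f$, $H$ and the vertical lines. We obtain an inner projection of type IV.

\smallskip\emph{Case 4: $(a_i)=(2,2,2,2)$.} A singular fibre consists of two idle lines or has, up to order, the vectors
\[(2,2,0,0),(0,0,2,2)\qquad\text{or}\qquad(3,1,1,-1),(-1,1,1,3).\]
Let $t_1,t_2$ count these last two kinds. Regard a fibre of the last kind as an edge joining the two indices where $-1$ occurs. We get a graph on $\{1,2,3,4\}$ with degrees $x_i$. An edge contributes to $N_{12}$ exactly when just one of its ends is in $\{1,2\}$. By \eqref{eq.N} and \eqref{eq.sumc},
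\[t_1+2t_2=3g+3+q,\qquad t_2\ge2g+q .\]

If $(g,q)=(2,0)$, then $(t_1,t_2)=(1,4)$ and $\chi_i=2x_i\le2+x_i$. So all $x_i$ equal $2$, and the edges contribute an even number to each $N_{1j}$. But $N_{12}=N_{13}=N_{14}=3$, and the fibre of the first kind contributes to only one of them. This is a contradiction.

If $(g,q)=(2,1)$, say $q_{12}=1$, then $(t_1,t_2)=(0,5)$. Here $KL_{12}=t-8$ and $L_{12}^2=4-t$, while $D_i^2=-t$ by \eqref{eq.equal}. So $D_1D_2=8-t\le3$. But $D_1$ meets $D_2$ on each of the four fibres counted by $N_{12}$. This is again a contradiction.

If $g=3$, then $(t_1,t_2)=(0,6)$ and $\chi_i=2x_i-1\le2+x_i$. So all $x_i$ equal $3$. As every $N_{ij}$ is $4$, each pair of indices is joined by exactly one edge. With $HD_i=\theta$, this gives an inner projection of type V.

\subsection{Del Pezzo surfaces}
Let $H=-K$, so that $3\le d\le8$ and $\theta=d$. All negative curves are exceptional lines, so the $L_{ij}$ are nef.

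\smallskip\emph{Case 1: $q>0$, say $q_{34}>0$.} By Kawamata--Viehweg vanishing, $L_{34}$ is not big. So $L_{34}\sim kf$ for a conic bundle $f$, and we are in Case 1 of \S\ref{ss.conic}. By \eqref{eq.split}, $t\ge s\ge2+2(q-q_{34})\ge2$. Then some line is a section, so $k\le2$. Hence $q_{34}=1$ and $s\ge2q$. Now \eqref{eq.deg} gives $d=5-q_{12}$, where $q_{12}\le1$.

If $d=5$, then $t=3$ and $q=1$, so $\chi_1+\chi_2=10-s\ge7$. Write $W$ as $\PP^2$ blown up at four points with $f\sim2\ell-e$. Then $D_1+D_2\sim4\ell$, so $D_1e_j=-D_2e_j\in\{0,\pm1\}$. Now \eqref{eq.plane} gives $\chi_1+\chi_2\le2+4$, a contradiction.

If $d=4$, then $q=2$, $s=t=4$ and $\chi_1+\chi_2=8$. For $i=1,2$ we have $\chi_i\le a_i$ and $\chi_i\le HD_i=4$. So $a_i=\chi_i=4$. Each singular fibre contains a line with vector $(1,3,-1,1)$ or $(1,3,1,-1)$. By \eqref{eq.N}, each of the two vectors occurs twice. Contracting these lines as in Case 3 of \S\ref{ss.conic} gives type III.

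\smallskip\emph{Case 2: $q=0$.} The classes $\alpha_k=K+L_{1,k+1}$, $k=1,2,3$, are roots: $K\alpha_k=0$ and $\alpha_k^2=-2$. We have $D_i\sim-K\pm\alpha_1\pm\alpha_2\pm\alpha_3$, with an even number of negative signs. Therefore
\[\chi_i=3\pm\alpha_1\alpha_2\pm\alpha_1\alpha_3\pm\alpha_2\alpha_3,\]
where the signs run over the four patterns with an odd number of negative signs.

We claim that $\chi_i\le\min(4,d)$. The bound $d$ holds because $HD_i=d$. If $D_i$ had five connected components, at least $10-d$ of them would be lines. But the Picard number is $10-d$, so at most $9-d$ lines are pairwise disjoint. The claim leaves three possibilities:
\begin{itemize}
\item the $\alpha_k$ are pairwise orthogonal;
\item exactly one of the three products is nonzero, it equals $\pm1$, and $d\ge4$;
\item the $\chi_i$ are $0,4,4,4$ in some order, and $d\ge4$.
\end{itemize}
For $d=6,5,4,3$ the root systems are $A_2+A_1$, $A_4$, $D_5$, $E_6$, and for $d\ge7$ they have rank at most one. In each of them, all subsystems $A_2$ are conjugate under the Weyl group. Subsystems $3A_1$ exist only for $d\le4$, and they too are all conjugate (see \cite[Chapters 8, 9]{Do}).

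In the first case we can therefore choose a plane model in which the $\alpha_k$ are the three roots of type II. If $d=3$, then $e_6$ is idle.

In the third case, after renumbering, $\chi_1=0$, so $\alpha_1+\alpha_2+\alpha_3=0$. We can take the $\alpha_k$ to be $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. The other $e_j$ are idle, and we get an inner projection of type I.

In the second case we can take $\alpha_1=\pm(e_1-e_2)$ and $\alpha_2=\pm(e_2-e_3)$. Then $\pm\alpha_3$ is $\ell-e_1-e_2-e_3$ or $e_4-e_5$. Accordingly let $E=e_2$ or $E=\ell-e_2-e_4$. Then $\prod_k\alpha_kE=\pm1$. The reflection in $\alpha_3$ takes $E$ to a line for which this product has the opposite sign. A line with product $-1$ has $D_iE=-2$ for some $i$, which is impossible.

This proves Theorem~\ref{thm.sporadic} (1).

\subsection{Existence}
In all six types the $D_i$ are congruent modulo $2$, and $D\sim2(H-K)$. So the first assertion of Theorem~\ref{thm.sporadic} (2) is Lemma~\ref{lem.crit}. For each type we now find smooth $D_i$ such that $D$ is reduced with normal crossings, $H$ is very ample, and no $K+L_{ij}$ is effective.

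\emph{Types I--IV.} Blow up general points. Then $W$ is a del Pezzo surface of degree $6$ or $4$, so $H$ is very ample and no three lines are concurrent. General members of the classes $D_i$ are the following disjoint unions.
\begin{itemize}
\item In I, $D_1$ is a hyperplane section, and each other $D_i$ consists of two lines and two conics.
\item In II, each $D_i$ consists of two lines and a conic.
\item In III, each $D_i$ consists of four lines.
\item In IV, each $D_i$ consists of four $(-1)$-curves, and $D_4$ contains in addition two fibres $f$.
\end{itemize}
The $(-1)$-curves in $D_i$ are those with $D_iE=-1$, so none is used twice. The other components move in base point free systems. Hence $D$ has normal crossings.

Each $K+L_{ij}$ is a root, or has negative degree on $f$ or $h$, or is one of $2h-e$, $2f-e$, $h-e_1-e_2$, $h-e_3-e_4$. None of these is effective.

\emph{Type V.} Take the plane $\sum c_iw_i=0$ in $\PP^3$, where $(c_1,\dots,c_4)$ is general subject to $\sum c_i=0$. Let $B_i$ be the line $w_i=0$. Blow up $p_0=(1:1:1:1)$ and the six points $B_i\cap B_j$, with exceptional curves $e_0$ and $e_{ij}$. Put $f=\ell-e_0$ and $e'_{ij}=f-e_{ij}$. Let $C_{ij}=C_{kl}$ be the conic $w_iw_j=w_kw_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Using strict transforms, set
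\[D_1=B_1+C_{13}+e'_{12}+e'_{14}+e_{24},\qquad D_4=B_4+e_0+e_{12}+e_{13}+e_{23}.\]
Obtain $D_2$ and $D_3$ from $D_1$ by permuting $1,2,3$ cyclically. These divisors have the classes of type V, the $E_{ij}$ being the vertical components of $D_i$. Each is a disjoint union of five smooth curves.

In the plane, two of the conics meet at three of the centres and at one further point. For $C_{12}$ and $C_{13}$ that point has the form $(x:y:-y:-x)$. For general $c$ it lies on no other component, and the tangents to the conics at $p_0$ pass through no other centre. So $D$ has normal crossings. The class $K+L_{12}\sim E_{13}+E_{14}+E_{23}+E_{24}-f$ is not effective, and the same holds for the other pairs.

Finally, $-2K\sim e_0+C_{12}+C_{13}+C_{14}$ is a sum of $(-1)$-curves, so $-K$ is nef. As $K^2=2$, we get $h^1(H-2f)=h^1(-K)=0$. Hence the direct image of $\OO_W(H)$ on $\PP^1$ is ample. Since $H$ embeds every fibre as a conic, $H$ is very ample.

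\emph{Type VI.} Take six general points on a smooth conic. Their ideal sheaf is generated by cubics, so $H=\ell+\big(3\ell-\sum (P_i+Q_i)\big)$ is very ample. Let $D_4$ be the strict transform of the conic together with the triangle $Q_1Q_2Q_3$. For $i\le3$, let $D_i$ consist of the strict transforms of the lines $P_iP_{i+2}$, $P_iQ_{i+1}$, $P_iQ_{i+2}$ and of the exceptional curves $P_{i+1}$ and $Q_i$.

The twelve chords used are distinct, and no three meet away from the six points. So each $D_i$ is smooth and $D$ has normal crossings. Up to cyclic symmetry, the classes $K+L_{ij}$ are $-P_1+P_3+Q_1+Q_2$ and $\ell-P_1-Q_2-Q_3+P_2$. Neither is effective. This completes the proof of Theorem~\ref{thm.sporadic}.

\begin{proof}[Proof of the Main Theorem]
Part (2) is Theorem~\ref{thm.high}. By Theorem~\ref{thm.exp}, the exponent of $G$ is $2$, $3$, $4$ or $6$. This leaves seven groups of order at most $8$, and all of them occur over $\PP^2$ \cite[Theorem 1.1]{DuG}. Together with (2), this proves (1).

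For (3), Theorem~\ref{thm.exp} shows that $W$ is $\PP^2$ or a scroll unless $G=\Z_2^3$. If $W=\PP^2$, then $H$ is a line by Lemma~\ref{lem.crit}. A scroll is rational or elliptic by Lemma~\ref{lem.W}. Theorems~\ref{thm.elliptic} and \ref{thm.sporadic} give the rest.
\end{proof}

\end{document}
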